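\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}

\title[The strong Frankel theorem for shrinkers]{A two-point proof of the strong Frankel theorem for shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the strong Frankel theorem of Colding and Minicozzi:
Two $n$-dimensional shrinkers that are proper in the ball $B_{2\sqrt{n}} \subset \RR^{n+1}$
have a point in common. The proof is the second derivative test for one explicit function of two points.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n \subset \RR^{n+1}$ is a shrinker if its dilations $\sqrt{-t}\,\Sigma$, $t<0$,
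move by mean curvature flow. Shrinkers model the singularities of the flow, \cite{H}.
Colding and Minicozzi showed in \cite{CM} that two shrinkers cannot avoid each other even inside
a ball of fixed size.

\vskip1mm
We will prove their theorem, in the following form, using only calculus:

\begin{Thm}\label{t:main}
If $R \geq 2\sqrt{n}$ and $\Sigma_1^n , \Sigma_2^n \subset B_R \subset \RR^{n+1}$ are nonempty
shrinkers that are properly immersed in $B_R$, then
\begin{align}
  B_{2\sqrt{n}} \cap \Sigma_1 \cap \Sigma_2 \ne \emptyset \, .
\end{align}
\end{Thm}

Here $B_R$ is the open ball of radius $R$ about the origin. Properly immersed in $B_R$ means that
$\Sigma_i$ is a manifold without boundary in which compact subsets of $B_R$ have compact preimage.

Theorem $1.1$ of \cite{CM} concerns two compact embedded shrinkers in $\overline{B_R}$ that meet $B_R$
and have their boundaries in $\partial B_R$. It asserts that they intersect in $B_{R_n}$ when
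$R \geq R_n$, for a dimensional constant $R_n$. The parts of these shrinkers in $B_R$ satisfy the
hypotheses of Theorem \ref{t:main}, so we get that statement in every dimension with $R_n = 2\sqrt{n}$.

\vskip1mm
As in \cite{CM}, there are two immediate consequences. The first is connectedness:

\begin{Cor}\label{c:connected}
If $R \geq 2\sqrt{n}$, then every shrinker $\Sigma^n$ that is properly embedded in
$B_R \subset \RR^{n+1}$ is connected.
\end{Cor}

The second concerns the shrinking cylinders $\Sph^k_{\sqrt{2k}} \times \RR^{n-k}$, $0 \leq k \leq n$,
where $k=0$ stands for a hyperplane through the origin:

\begin{Cor}\label{c:cylinder}
If $R \geq 2\sqrt{n}$, then every nonempty shrinker $\Sigma^n$ that is properly immersed in
$B_R \subset \RR^{n+1}$ meets every rotation of $\Sph^k_{\sqrt{2k}} \times \RR^{n-k}$ inside $B_{2\sqrt{n}}$.
\end{Cor}

Frankel's original theorem, \cite{F}, is for closed minimal hypersurfaces in positive Ricci curvature
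and comes from the second variation of a shortest geodesic between them. Versions for closed shrinkers
are in \cite{WW}, and for complete ones in \cite{IPR, CCMS}. The difficulty in a ball is that the
distance between the two shrinkers may be smallest at the boundary.

The proof in \cite{CM} gets around this by solving a Plateau problem between the shrinkers and showing
that the solution is unstable. This calls for the existence and regularity theory of minimizers, a
volume growth estimate, and cutoff functions near the singular set.

The closest earlier work is by Naff and Zhu, \cite{NZ}. They proved that properly embedded shrinkers
meet in the closed ball of radius $2\sqrt{n}$, so the value of the radius is due to them. One of their
two proofs again uses a Plateau problem. The other sends the boundary to infinity by a conformal change
and then applies comparison geometry for the $\alpha$-Bakry-\'Emery-Ricci curvature of the new metric.
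This use of a conformal change goes back to Ilmanen, \cite{I}. It also underlies his localized
avoidance principle, from which the Frankel property is deduced in \cite{CCMS}.

\vskip1mm
Our proof minimizes, over $x \in B_r \cap \Sigma_1$ and $y \in B_r \cap \Sigma_2$, the function
\begin{align}\label{e:f}
  f(x,y) = \log \frac{|x-y|^2}{(r^2-|x|^2)\,(r^2-|y|^2)} \, .
\end{align}
At a minimum, the two tangent planes are mirror images. When the two points are moved in mirror
directions, the numerator and denominator change by the same factor to first order, and the second
derivative can be read off.

Two ideas here are borrowed. The choice of $f$ comes from the conformal method just described, since
$1 + 2\,r^2\,e^{f}$ is the hyperbolic cosine of the distance in the Poincar\'e ball $B_r$. Pairing
tangent planes by a reflection is a device from the two-point maximum principles of Andrews, \cite{A},
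and Brendle, \cite{B}. Our contribution is to combine the two. This replaces the connecting geodesic,
its second variation and the curvature of the conformal metric by the three identities
\eqref{e:one}--\eqref{e:three} below. The proof uses no result from the papers cited.

\section{The shrinker equation}

Let $A$ be the vector-valued second fundamental form of $\Sigma$, so that $A(e,e)$ is the normal part
of $x''(0)$ for any curve $x(t)$ in $\Sigma$ with $x'(0)=e$. The shrinker equation at $p \in \Sigma$ is
\begin{align}
  \sum_{i=1}^n A(e_i,e_i) = - \frac{1}{2}\, p^{\perp} \, ,
\end{align}
where $e_1, \dots , e_n$ is an orthonormal basis of $T_p\Sigma$. Thus, if $x_i(t)$ are curves in
$\Sigma$ with $x_i(0)=p$ and $x_i'(0)=e_i$, then
\begin{align}\label{e:shrinker}
  2 \, \sum_{i=1}^n \langle x_i''(0) , N \rangle = - \langle p , N \rangle
  \quad \text{for every normal vector $N$ at $p$} \, .
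\end{align}
When $\Sigma$ is only immersed, a point of $\Sigma$ means a point of the underlying manifold, and we
use the same letter for its image.

\vskip1mm
We need one standard fact, and include its proof:

\begin{Lem}\label{l:near}
A nonempty shrinker $\Sigma^n$ that is properly immersed in $B_R$ meets $\overline{B_{\sqrt{2n}}}$.
\end{Lem}

\begin{proof}
By properness, $|x|^2$ has a minimum on $\Sigma$ at some point $p$. The vector $p$ is normal there, so
\eqref{e:shrinker} gives $0 \leq \sum_i \left( |x_i|^2 \right)''(0) = 2n - |p|^2$.
\end{proof}

\section{A two-point estimate for shrinkers}

Theorem \ref{t:main} will follow from the next estimate.

\begin{Pro}\label{p:two}
Let $\Sigma_1^n , \Sigma_2^n$ be properly immersed shrinkers in $B_R \subset \RR^{n+1}$. If
$\sqrt{2n} < r < R$, both are nonempty, and
$\overline{B_r} \cap \Sigma_1 \cap \Sigma_2 = \emptyset$, then there are
$p \in B_r \cap \Sigma_1$ and $q \in B_r \cap \Sigma_2$ with
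\begin{align}\label{e:two-point}
  (r^2 - 2n) \left( \frac{1}{r^2-|p|^2} + \frac{1}{r^2-|q|^2} \right) \leq 1 \, .
\end{align}
\end{Pro}

\subsection{Reflection}

We regard \eqref{e:f} as a smooth function of distinct points $x,y \in B_r$. Given $p \ne q$ in $B_r$, put
\begin{gather}
  a = r^2 - |p|^2 \, , \qquad b = r^2 - |q|^2 \, , \qquad v = \frac{p-q}{|p-q|^2} \, , \\
  N_1 = p + a\,v \, , \qquad N_2 = q - b\,v \, .
\end{gather}
The Euclidean gradients of $f$ at $(p,q)$ are then
\begin{align}\label{e:grad}
  \nabla_x f = \frac{2}{a}\, N_1 \, , \qquad \nabla_y f = \frac{2}{b}\, N_2 \, .
\end{align}
Let $S\,z = z - 2\,\langle z , v \rangle\,(p-q)$ be the reflection across the hyperplane $(p-q)^{\perp}$.

\begin{Lem}\label{l:mirror}
We have $S\,N_1 = N_2 \ne 0$. Moreover, for every unit vector $e \perp N_1$,
\begin{align}\label{e:taylor}
  f(p + t\,e , \, q + t\,Se) = f(p,q) + \left( \frac{1}{a} + \frac{1}{b} \right) t^2 + O(t^3) \, .
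\end{align}
\end{Lem}

\begin{proof}
The difference $N_1 - N_2$ is a multiple of $p-q$, while
\begin{align}
  \langle N_1 , p-q \rangle = r^2 - \langle p , q \rangle = - \langle N_2 , p-q \rangle \, .
\end{align}
Since $\langle p , q \rangle < r^2$, this gives the first claim.

Set $\mu = \langle e , v \rangle$, so that $\langle Se , v \rangle = -\mu$. From $e \perp N_1$ and
$Se \perp N_2$, we get $\langle e , p \rangle = -a\,\mu$ and $\langle Se , q \rangle = -b\,\mu$. Therefore,
\begin{align}
  (p + t\,e) - (q + t\,Se) &= (1 + 2\mu t)\,(p-q) \, , \label{e:one} \\
  r^2 - |p + t\,e|^2 &= (1 + 2\mu t)\,a - t^2 \, , \label{e:twoo} \\
  r^2 - |q + t\,Se|^2 &= (1 + 2\mu t)\,b - t^2 \, . \label{e:three}
\end{align}
Insert these in \eqref{e:f} and cancel $(1+2\mu t)^2$. For small $t$, the left side of \eqref{e:taylor} becomes
\begin{align*}
  f(p,q) - \log \left( 1 - \frac{t^2}{(1+2\mu t)\,a} \right)
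         - \log \left( 1 - \frac{t^2}{(1+2\mu t)\,b} \right) \, ,
\end{align*}
and \eqref{e:taylor} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
The set $(B_r \cap \Sigma_1) \times (B_r \cap \Sigma_2)$ is nonempty by Lemma \ref{l:near}. On it,
$|x-y|$ has a positive lower bound, because the sets $\overline{B_r} \cap \Sigma_i$ are compact and
disjoint. Hence $f \to \infty$ as $\max \{ |x| , |y| \} \to r$, and $f$ has a minimum on this set at
some $(p,q)$.

By \eqref{e:grad}, $N_1$ is normal to $\Sigma_1$ at $p$ and $N_2$ is normal to $\Sigma_2$ at $q$. Since
these are hypersurfaces, Lemma \ref{l:mirror} shows that $S$ maps $T_p\Sigma_1 = N_1^{\perp}$
isometrically onto $T_q\Sigma_2 = N_2^{\perp}$. Choose an orthonormal basis $e_i$ of $T_p\Sigma_1$,
curves $x_i(t)$ in $\Sigma_1$ leaving $p$ with velocity $e_i$, and curves $y_i(t)$ in $\Sigma_2$
leaving $q$ with velocity $Se_i$.

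By \eqref{e:taylor}, the Euclidean Hessian of $f$ in the direction $(e_i , Se_i)$ is
$\frac{2}{a} + \frac{2}{b}$. The second derivative test, the chain rule and \eqref{e:grad} now give
\begin{align}
  0 \leq \frac{d^2}{dt^2}\Big|_{t=0} f(x_i , y_i)
  = \frac{2}{a} + \frac{2}{b} + \frac{2}{a}\,\langle x_i''(0) , N_1 \rangle
    + \frac{2}{b}\,\langle y_i''(0) , N_2 \rangle \, .
\end{align}
Sum over $i$, and use \eqref{e:shrinker} on each shrinker and $\langle p-q , v \rangle = 1$, to get
\begin{align}
  0 &\leq \frac{2n - \langle p , N_1 \rangle}{a} + \frac{2n - \langle q , N_2 \rangle}{b}
    = \frac{2n - |p|^2}{a} + \frac{2n - |q|^2}{b} - 1 \notag \\
    &= 1 - (r^2 - 2n) \left( \frac{1}{a} + \frac{1}{b} \right) \, .
\end{align}
This is \eqref{e:two-point}.
\end{proof}

\subsection{Proof of the strong Frankel theorem}

The left side of \eqref{e:two-point} is at least $2 - 4n/r^2$, so the estimate forces
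$r \leq 2\sqrt{n}$. This already gives the theorem of \cite{CM} with any $R_n > 2\sqrt{n}$. To get
$2\sqrt{n}$ itself, we use that the origin cannot lie on both of two disjoint shrinkers.

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $B_{2\sqrt{n}} \cap \Sigma_1 \cap \Sigma_2 = \emptyset$. One of the shrinkers, say
$\Sigma_2$, misses the origin. By properness, it misses $B_{\delta}$ for some $\delta \in (0,1)$. For
each $r$ with $\sqrt{2n} < r < 2\sqrt{n}$, Proposition \ref{p:two} gives
\begin{align}
  (r^2 - 2n) \left( \frac{1}{r^2} + \frac{1}{r^2 - \delta^2} \right) \leq 1 \, .
\end{align}
As $r \to 2\sqrt{n}$, the left side tends to $\frac{1}{2} + \frac{2n}{4n - \delta^2} > 1$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:connected}]
Each component of $\Sigma$ is itself a properly embedded shrinker in $B_R$. By Theorem \ref{t:main},
no two components are disjoint.
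\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cylinder}]
The part of the cylinder in $B_R$ is a properly embedded shrinker, and it is nonempty since
$\sqrt{2k} < R$. Apply Theorem \ref{t:main} to it and $\Sigma$.
\end{proof}

\end{document}
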